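\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Robin eigenvalues of Pucci's operator]{Two exponentials give the Robin eigenvalue asymptotics for Pucci's operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birindelli and Patrizi proved that the two principal eigenvalues of Pucci's operator with boundary condition $\partial_\nu u=\alpha u$ behave like $-A\alpha^2$ and $-a\alpha^2$ as $\alpha\to+\infty$. Their proof uses boundary Lipschitz estimates, a blow-up and a Liouville theorem. We derive the result directly from the definition of the eigenvalues, using one explicit test function and one explicit supersolution. The proof gives an error term of the optimal order and extends to $C^1$ domains.
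\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded $C^2$ domain with outer unit normal $\nu$, and let $0<a\le A$. Pucci's operators are defined on symmetric matrices by
\[
\M^+(X)=\sup_{aI\le\sigma\le AI}\tr(\sigma X),\qquad
\M^-(X)=\inf_{aI\le\sigma\le AI}\tr(\sigma X).
\]
For $\alpha>0$ and $F=\M^\pm$, consider the problem
\begin{equation}\label{P}
F(D^2u)+\lambda u=0\ \text{ in }\Omega,\qquad
\partial_\nu u=\alpha u\ \text{ on }\partial\Omega .
\end{equation}
We use the definitions of \cite{BP}. A lower semicontinuous function $v$ on $\Ob$ is a \emph{(viscosity) supersolution} of \eqref{P} if, whenever $\varphi\in C^2(\Ob)$ and $v-\varphi$ has a local minimum relative to $\Ob$ at $x_0$, at least one of the following holds:
\begin{gather}
F(D^2\varphi(x_0))+\lambda v(x_0)\le0, \tag{E}\label{E}\\
x_0\in\partial\Omega\quad\text{and}\quad
\partial_\nu\varphi(x_0)\ge\alpha v(x_0). \tag{B}\label{B}
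\end{gather}
\emph{Subsolutions} are defined with upper semicontinuity, local maxima and the reverse inequalities. In analogy with \cite{BNV}, the principal eigenvalues of \eqref{P} with $F=\M^+$ are
\begin{align*}
\lambda^+_\alpha&=\sup\{\lambda:\ \eqref{P}\text{ has a bounded supersolution }v>0\text{ on }\Ob\},\\
\lambda^-_\alpha&=\sup\{\lambda:\ \eqref{P}\text{ has a bounded subsolution }v<0\text{ on }\Ob\}.
\end{align*}

\begin{theorem}\label{main}
There is a constant $C=C(a,A,\Omega)$ such that, for every $\alpha>0$,
\[
-A\alpha^2-C\alpha\le\lambda_\alpha^+\le-A\alpha^2,\qquad
-a\alpha^2-C\alpha\le\lambda_\alpha^-\le-a\alpha^2 .
\]
In particular,
\begin{equation}\label{limits}
\lim_{\alpha\to+\infty}\frac{\lambda_\alpha^+}{-\alpha^2}=A,\qquad
\lim_{\alpha\to+\infty}\frac{\lambda_\alpha^-}{-\alpha^2}=a .
\end{equation}
\end{theorem}

\subsection*{Previous results}
The limits \eqref{limits} are the main theorem of Birindelli and Patrizi \cite[Theorem 1.1]{BP}. They obtain the upper bounds (in strict form) from maximum principles and the simplicity of the eigenvalues. For the asymptotic lower bounds they prove Lipschitz estimates up to the boundary, construct eigenfunctions, and prove a comparison principle and a Liouville theorem in the half-space. They then blow up the eigenfunctions at a boundary point. The argument gives no rate. I know of no other proof for Pucci's operator.

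For the Laplacian ($a=A=1$) the problem goes back to Lacey, Ockendon and Sabina \cite{LOS}. Lou and Zhu \cite{LZ} proved \eqref{limits} on $C^1$ domains by blow-up. Kova\v r\'\i k and Pankrashkin \cite{KP} give a two-term expansion for the $p$-Laplacian on $C^{1,1}$ domains. The simplest earlier proof that I know in this setting is Pankrashkin's \cite{Pa}, which covers the $p$-Laplacian on $C^1$ domains. It estimates the Rayleigh quotient by the divergence theorem and Young's inequality. It therefore does not apply to Pucci's operator, which is not variational.

\subsection*{What is new}
The main contribution is the proof in Section~\ref{proof}. It uses no eigenfunctions, elliptic estimates, comparison theorems or blow-up. Apart from calculus, its only input is the following textbook fact \cite[Lemma 14.16]{GT}:
\begin{equation}\label{dist}
d=\dist(\cdot,\partial\Omega)\ \text{ is $C^2$ on }\{x\in\Ob:\ d(x)<2\delta\}\text{ for some }\delta>0 .
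\end{equation}
Recall also that $|Dd|\le1$ on this set, and that $Dd=-\nu$ on $\partial\Omega$.

For $a<A$ the error bound $C\alpha$ also appears to be new. So do the two complements in Section~\ref{extra}: the order of the error is optimal for every domain when $n\ge2$, and \eqref{limits} holds on $C^1$ domains.

The ingredients are familiar. The function $e^{\alpha x_1}$ was used for the upper bound by Giorgi and Smits \cite[Theorem 2.3]{GS} and in \cite[Remark 4.3]{BP}. Here we lower the exponent slightly, which removes the need for a maximum principle. Functions of $d$ are standard barriers in Barta-type eigenvalue bounds; see \cite{LW} for a Robin problem. The weight $e^{\alpha d}$ even appears in \cite{BP}, as a change of unknown. Our observation is that its reciprocal, flattened away from the boundary, is already a supersolution with the sharp leading constant, for both eigenvalues.

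\section{Proof of Theorem \ref{main}}\label{proof}

Since $\M^-(X)=-\M^+(-X)$, a function $v$ is a subsolution of \eqref{P} for $\M^+$ exactly when $-v$ is a supersolution for $\M^-$. So in both of the cases
\[
(F,c,\Lambda)=(\M^+,A,\lambda_\alpha^+)\qquad\text{and}\qquad
(F,c,\Lambda)=(\M^-,a,\lambda_\alpha^-),
\]
$\Lambda$ is the supremum of those $\lambda$ for which \eqref{P} has a bounded positive supersolution. Directly from its definition, $F$ is nondecreasing and positively homogeneous, and
\begin{equation}\label{F}
F(X)=c\tr X\ \text{ if }X\ge0,\qquad F(X+Y)\le F(X)+\M^+(Y).
\end{equation}

\subsection*{Step 1: $\Lambda\le-c\alpha^2$}
Let $v$ be a bounded positive supersolution for some $\lambda$, and let $0<\beta<\alpha$. The positive lower semicontinuous function $ve^{-\beta x_1}$ attains its minimum $t>0$ over $\Ob$ at some point $x_0$. Then $\varphi=te^{\beta x_1}$ satisfies $\varphi\le v$, with equality at $x_0$. Alternative \eqref{B} fails, because
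\[
|D\varphi(x_0)|=\beta v(x_0)<\alpha v(x_0).
\]
Hence \eqref{E} holds, and by \eqref{F} it reads $(c\beta^2+\lambda)v(x_0)\le0$. Letting $\beta\uparrow\alpha$ gives $\lambda\le-c\alpha^2$.

\subsection*{Step 2: $\Lambda\ge-c\alpha^2-C\alpha$}
With $\delta$ as in \eqref{dist} and $s_+=\max(s,0)$, put
\[
h=\frac\delta3\Bigl(1-\frac d\delta\Bigr)_+^3\in C^2(\Ob),\qquad
C=\max_{\Ob}\M^+(D^2h).
\]
Neither depends on $\alpha$. We have $Dh=-(1-d/\delta)^2Dd$ where $d<\delta$, and $Dh=0$ elsewhere. Thus $|Dh|\le1$ on $\Ob$ and $\partial_\nu h=1$ on $\partial\Omega$.

The positive function $v=e^{\alpha h}$ therefore satisfies $\partial_\nu v=\alpha v$ on $\partial\Omega$, and by \eqref{F}
\begin{equation}\label{key}
F(D^2v)=v\,F\bigl(\alpha^2Dh\otimes Dh+\alpha D^2h\bigr)
\le\bigl(c\alpha^2|Dh|^2+C\alpha\bigr)v .
\end{equation}
So $v$ is a classical supersolution for $\lambda=-c\alpha^2-C\alpha$. It is then also a viscosity supersolution. Indeed, at an interior local minimum of $v-\varphi$ we have $D^2\varphi\le D^2v$, which gives \eqref{E}. At a local minimum on the boundary we have $\partial_\nu\varphi\ge\partial_\nu v$, which gives \eqref{B}. Hence $\Lambda\ge-c\alpha^2-C\alpha$, and Theorem~\ref{main} is proved. \qed

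\section{Two complements}\label{extra}

This section is not needed for Theorem~\ref{main}. We keep the notation $(F,c,\Lambda)$. First, the order $\alpha$ of the error cannot be improved on any domain when $n\ge2$.

\begin{proposition}
For every $\alpha>0$,
\[
\Lambda\le-c\alpha^2-\frac{c(n-1)}{\diam\Omega}\,\alpha .
\]
\end{proposition}

\begin{proof}
Fix $z\notin\Ob$ and repeat Step 1 with $r(x)=|x-z|$ in place of $x_1$. The function $\varphi=te^{\beta r}$ still satisfies $|D\varphi|=\beta\varphi$, so \eqref{B} still fails. Its Hessian has the positive eigenvalues $\beta^2\varphi$ (once) and $\beta\varphi/r$ ($n-1$ times). By \eqref{E} and \eqref{F},
\[
\lambda\le-c\beta^2-\frac{c(n-1)\beta}{r(x_0)}
\le-c\beta^2-\frac{c(n-1)\beta}{\diam\Omega+\dist(z,\Omega)} .
\]
Let $\beta\uparrow\alpha$ and $\dist(z,\Omega)\downarrow0$.
\end{proof}

Second, the limits hold under the regularity that Lou and Zhu assumed for the Laplacian. As in \cite{Pa}, we smooth an extension of the normal field. Here the extension must also be a gradient.

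\begin{proposition}
The limits \eqref{limits} hold for every bounded $C^1$ domain.
\end{proposition}

\begin{proof}
Step 1 is unchanged. Fix $L>1$. Cover $\partial\Omega$ by finitely many open sets $U_j$ carrying functions $\rho_j\in C^1(U_j)$ such that
\[
1<|D\rho_j|<L\ \text{ in }U_j,\qquad
\rho_j=0\ \text{ and }\ D\rho_j=|D\rho_j|\,\nu\ \text{ on }U_j\cap\partial\Omega .
\]
To get these, multiply a local defining function by a constant and shrink its domain. Choose nonnegative $\eta_j\in C_c^\infty(U_j)$ with $\sum_j\eta_j\le1$ everywhere and $\sum_j\eta_j=1$ on $\partial\Omega$. For $\varepsilon>0$ let
\[
g=\varepsilon\sum_j\eta_j\sin(\rho_j/\varepsilon)\in C_c^1(\R^n),
\]
so that
\[
Dg=\sum_j\eta_j\cos(\rho_j/\varepsilon)\,D\rho_j
+\varepsilon\sum_j\sin(\rho_j/\varepsilon)\,D\eta_j .
\]
On $\partial\Omega$ this gives $\partial_\nu g=\sum_j\eta_j|D\rho_j|>1$. The first sum in $Dg$ has norm at most $\max_j\max_{\operatorname{supp}\eta_j}|D\rho_j|<L$. So we can fix $\varepsilon$ small enough that $|Dg|<L$ on $\Ob$.

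Both inequalities are strict and hold on compact sets, and mollifications of $g$ converge to $g$ in $C^1$. Hence there is $h\in C^\infty(\R^n)$, independent of $\alpha$, with $|Dh|\le L$ on $\Ob$ and $\partial_\nu h\ge1$ on $\partial\Omega$. The function $v=e^{\alpha h}$ satisfies $\partial_\nu v\ge\alpha v$, and it satisfies \eqref{key} with the constant $C_L=\max_{\Ob}\M^+(D^2h)$. As in Step 2, it is a supersolution for $\lambda=-cL^2\alpha^2-C_L\alpha$. Therefore
\[
c\le\frac{\Lambda}{-\alpha^2}\le cL^2+\frac{C_L}{\alpha}.
\]
Let $\alpha\to+\infty$ and then $L\downarrow1$.
\end{proof}

\end{document}
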